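\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\Mf}{\overline{M}_f}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\AH}{AH}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\arcsinh}{arcsinh}

\newtheorem{mytheorem}{Theorem}
\renewcommand{\themytheorem}{\Alph{mytheorem}}
\newtheorem{mycorollary}[mytheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $f$ be an atoroidal end-periodic homeomorphism of an infinite-type surface $S$, with Handel--Miller laminations $\Lambda^+,\Lambda^-$ and mapping torus $M_f$. Whitfield found one hyperbolic structure on $M_f$ in which the boundary of a subsurface $Y\subset S$ is short whenever $d_Y(\Lambda^+,\Lambda^-)$ is large, and conjectured that the structure with totally geodesic boundary, when it exists, has the same property.

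We prove that every hyperbolic structure on $M_f$ has this property. If the capacity of $f$ is at most $D$ and $d_Y(\Lambda^+,\Lambda^-)\geq D^p$, then $\partial Y$ has length at most $D^p/d_Y(\Lambda^+,\Lambda^-)$, where $p$ is a universal constant. Annular subsurfaces are allowed. Examples show that this rate of decay is optimal.
\end{abstract}

\title[Short curves in every hyperbolic structure]{Short curves in every hyperbolic structure\\ on an end-periodic mapping torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A closed fibered hyperbolic $3$-manifold has only one hyperbolic metric, and its short geodesics can be read from the invariant laminations of the monodromy. The mapping torus of an atoroidal end-periodic homeomorphism has a whole deformation space of hyperbolic metrics. We show that the laminations of the monodromy still detect curves which are short in all of these metrics at once.

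Let $S$ be a boundaryless surface of infinite type with finitely many ends, none of them planar. A homeomorphism $f$ of $S$ is \emph{end-periodic} if some power of it attracts toward or repels from each end. It is \emph{atoroidal} if it has no periodic curve up to isotopy. The mapping torus $M_f$ is then the interior of a compact hyperbolizable manifold $\Mf$ with incompressible boundary \cite{FKLL}. We write $\AH(M_f)$ for the space of conjugacy classes of discrete faithful representations $\pi_1(M_f)\to\mathrm{PSL}_2(\C)$. The role of the genus of the fiber is played by the \emph{capacity} $(\chi(f),\xi(f))$ of Field--Kent--Leininger--Loving \cite{FKeLL}, recalled in Section~\ref{sec:ep}.

The map $f$ has positive and negative \emph{Handel--Miller laminations} $\Lambda^+,\Lambda^-$ \cite{CCF}. For a compact essential subsurface $Y\subset S$, let $d_Y(\Lambda^+,\Lambda^-)$ be the distance between their projections to the arc and curve graph of $Y$. For $s\in\AH(M_f)$, let $\ell_s(\partial Y)$ be the total length of $\partial Y$ in $(M_f,s)$, with parabolic components counted as zero.

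Whitfield \cite[Theorem A]{W} proved that for all $D,\varepsilon>0$ there is $K=K(D,\varepsilon)$ with the following property: if $\chi(f),\xi(f)\le D$, then there \emph{exists} $s\in\AH(M_f)$ in which $d_Y(\Lambda^+,\Lambda^-)\ge K$ implies $\ell_s(\partial Y)\le\varepsilon$. The structure $s$ comes from embedding $\Mf$ in a closed fibered manifold, following Landry--Minsky--Taylor \cite{LMT}, and no formula is given for $K$. The same paper raises the question of whether $s$ can be arbitrary. We answer this question affirmatively, with a quantitative bound.

\begin{mytheorem}\label{thmA}
There is a universal constant $p$ with the following property. Let $D\geq2$ and let $f\colon S\to S$ be an atoroidal end-periodic homeomorphism with $\chi(f),\xi(f)\le D$. Then for \emph{every} $s\in\AH(M_f)$ and every compact essential subsurface $Y\subset S$, annular or not,
\[
d_Y(\Lambda^+,\Lambda^-)\ge D^p\quad\Longrightarrow\quad \ell_s(\partial Y)\le\frac{D^p}{d_Y(\Lambda^+,\Lambda^-)}.
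\]
\end{mytheorem}

Thus $K=D^p\max\{1,1/\varepsilon\}$ works throughout $\AH(M_f)$. We make no attempt to compute or optimize $p$.

\subsection{Totally geodesic boundary structures}
When $f$ is \emph{strongly irreducible} in the sense of \cite{FKLL}, the manifold $\Mf$ is acylindrical, and there is a unique $s^*\in\AH(M_f)$ whose convex core has totally geodesic boundary. Whitfield conjectured that one may take $s=s^*$ \cite[Conjecture 1.1]{W}, and proved this when every component of $\partial\Mf$ has genus two \cite[Theorem B]{W}. Theorem~\ref{thmA} gives the full conjecture.

\begin{mycorollary}\label{corB}
Let $D\geq 2$ and $\varepsilon>0$. If $f$ is strongly irreducible with $\chi(f),\xi(f)\le D$, then for every compact essential subsurface $Y\subset S$,
\[
d_Y(\Lambda^+,\Lambda^-)\ge D^p\max\{1,1/\varepsilon\}\quad\Longrightarrow\quad\ell_{s^*}(\partial Y)\le\varepsilon .
\]
\end{mycorollary}

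The dependence on $d_Y$ in Theorem~\ref{thmA} is the best possible, already for $s^*$.

\begin{mytheorem}\label{thmC}
There are strongly irreducible end-periodic homeomorphisms $f_n$ of the ladder surface with uniformly bounded capacity, a subsurface $C$, and a constant $k$ such that for all large $n$,
\[
\frac nk\le d_C(\Lambda_n^+,\Lambda_n^-)\le kn
\qquad\text{and}\qquad
\frac1{kn}\le\ell_{s^*}(\partial C)\le\frac kn .
\]
\end{mytheorem}

\subsection{The finite-type setting and related work}
The model for all such results is Minsky's theorem that, in a Kleinian surface group, a large projection to $Y$ makes $\partial Y$ short \cite[Theorem B]{M}. Viaggi \cite[Theorem A]{V} made this effective for closed surfaces and non-annular $Y$, with polynomial constants and decay of order $1/d_Y$. Combining his theorem with the argument of \cite{W} would give an effective bound for non-annular $Y$, but only for the structures supplied by that argument. Huang--Taylor \cite{HT} have recently found short curves on closed surfaces transverse to pseudo-Anosov flows, including compact leaves of depth-one foliations. Their subsurfaces lie in the compact leaf, and their metric is that of the ambient closed manifold.

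We do not reduce to the finite-type theorem, but our outline is Minsky's. We find short arcs near each lamination on a pleated surface, interpolate between the two surfaces, and count the short arcs that appear. Counting along a continuous family of surfaces is also the method of Futer--Schleimer \cite{FS}. Lemma~\ref{lem:crown} is a version of the area argument behind Thurston's efficiency of pleated surfaces \cite{T}. Pleating the ends of $S$ periodically is an idea from \cite{FKeLL}.

Two features of the present setting require a different argument. The fiber has infinite area, and for a general $s$ the curves that define $\Lambda^\pm$ have no length bound. We replace both of these inputs by one estimate: a periodically pleated fiber has bounded area \emph{inside each ball} in the thick part (Lemma~\ref{lem:area}). Counting with this estimate takes the place of Thurston's uniform injectivity theorem, and it handles annuli as well.

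\section{Background, terminology and notation}

\subsection{Surfaces and subsurface projections}
Surfaces are oriented and homeomorphisms preserve orientation. Fix a complete hyperbolic metric on $S$ with no embedded half-plane. Curves are identified with their geodesic representatives, and $f$ acts on them by straightening. Two geodesics \emph{cross} if they meet transversely.

An \emph{essential subsurface} $Y$ is compact and connected, has essential boundary, and is not a pair of pants. We represent a non-annular $Y$ by an open subsurface with geodesic frontier $\partial Y$. We represent an annulus by its core geodesic, which we also call $\partial Y$ when only the underlying set matters. The arc and curve graph $\AC(Y)$ and the projection $\pi_Y$ are as in \cite{MM2,W}, and $d_Y(\cdot,\cdot)$ is the diameter of the union of two projections. Geodesics that do not cross have projections at distance at most $1$.

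If $Y$ is not an annulus, $a$ is an arc, and $b$ is an arc or a curve, then the usual surgery argument gives
\begin{equation}\label{eq:surgery}
d_Y(a,b)\le i(a,b)+2 .
\end{equation}

Suppose $\gamma\in\pi_1(S)$ has axis $\wt\gamma$ with endpoints $\gamma^\pm$. Let $v\colon\partial\wt S-\{\gamma^\pm\}\to\R$ be the nearest-point projection to $\wt\gamma$, scaled so that $v(\gamma q)=v(q)+1$. If a geodesic $l$ crosses $\wt\gamma$ and has left and right endpoints $q_L,q_R$, put $\tw(l)=v(q_L)-v(q_R)$. For the annulus $Y$ about $\gamma$, counting intersections in the annular cover gives
\begin{equation}\label{eq:twist}
d_{\AC(Y)}(l,l')\le|\tw(l)-\tw(l')|+2 .
\end{equation}

\subsection{End-periodic homeomorphisms}\label{sec:ep}
The material here is from \cite{CCF,FKLL,FKeLL} and is collected in \cite[Section 2]{W}. A \emph{core} for $f$ is a compact subsurface $C$ with essential boundary whose complement is a disjoint union $U_+\sqcup U_-$ of nesting neighborhoods of the attracting and repelling ends, with $f^{\pm1}(U_\pm)\subset U_\pm$. The multicurves $\partial_\pm C=\partial U_\pm$ are \emph{junctures}. The number $\chi(f)$ is the least value of $|\chi(C)|$.

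The escaping sets $\mathcal U_\pm=\bigcup_kf^k(U_\pm)$ have closed quotients $\Sigma_\pm=\mathcal U_\pm/\langle f\rangle$, and $\partial\Mf=\Sigma_+\sqcup\Sigma_-$. The number $\xi(f)$ is the complexity of $\partial\Mf$, so $\xi(f)=3|\chi(\Sigma_\pm)|$. The laminations $\Lambda^\mp$ are the accumulation sets of the geodesics $f^k(\partial_\pm C)$.

Fix a core with $|\chi(C)|=\chi(f)$. Let $P_k$ and $Q_k$ be the closed subsurfaces with geodesic boundary that represent $f^k(U_+)$ and $f^k(U_-)$. (An annulus between two parallel boundary curves of $U_\pm$ is absorbed.) Put $G=\pi_1(M_f)$ and $\Gamma=\pi_1(S)$, so that $G=\Gamma\rtimes\Z$. We use the following facts.

\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} We have $P_{k+1}\subset P_k$ and $Q_{k-1}\subset Q_k$, and the interiors of $P_k$ and $Q_k$ are disjoint. Each compact set misses $P_k\cup Q_{-k}$ for large $k$.
\item\label{E2} The set $S-(P_k\cup Q_k)$ is relatively compact of area $2\pi\chi(f)$. The sets $P_k-P_{k+1}$ and $Q_k-Q_{k-1}$ are relatively compact of area $2\pi\xi(f)/3$.
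\item\label{E3} The lamination $\Lambda^-$ is disjoint from every $P_k$ and lies in the closure of their union. The same holds for $\Lambda^+$ and the $Q_k$. If $\pi_Y(\Lambda^\pm)\ne\emptyset$, then $\Lambda^\pm$ crosses $\partial Y$.
\item\label{E4} Let $\alpha\in\Gamma$ represent a component of some $\partial P_k$. Then $\alpha$ represents a simple curve on a component $\Sigma$ of $\Sigma_+$, and so lies in a conjugate $H_\alpha<G$ of $\pi_1(\Sigma)$. No closed geodesic represented by an element of $H_\alpha\cap\Gamma$ crosses $\Lambda^-$.
\end{enumerate}

For the last assertion, note that $H_\alpha\cap\Gamma$ is the fundamental group of a component of $\mathcal U_+$, and that a loop in $\mathcal U_+$ lies in some $f^k(U_+)$. Replacing $f$ by $f^{-1}$ gives the version of \ref{E4} for $Q_k$ and $\Lambda^+$.

\subsection{Hyperbolic geometry}
We use three standard facts. See \cite[Chapters 3--4]{B} for collars and \cite{BM} for tubes. In \ref{H3}, $G$ is a torsion-free Kleinian group without parabolics.

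\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} In $\HH^2$ or $\HH^3$, a convex set at distance at least $t$ from a geodesic projects to an interval of length at most $2\arcsinh(1/\sinh t)$ in that geodesic.

\item\label{H2} Let $V$ be a compact hyperbolic surface with geodesic boundary. Let $m$ be a boundary line of $\wt V$ covering a curve of length $\ell$. The \emph{collar} of $m$ is its open neighborhood of width
$w(m)=\arcsinh\bigl(1/\sinh(\ell/2)\bigr)$.
Distinct boundary lines have disjoint collars. The generator of the stabilizer of $m$ moves points on the frontier of the collar by at most $\ell+2$. A lift of a simple complete geodesic in the interior of $V$ misses the collar unless it is asymptotic to $m$. By \ref{H1}, a convex subset of $\wt V$ that misses the collar projects to an interval of length at most $\ell$ in $m$.

\item\label{H3} Fix a Margulis constant $\mu\le1$, and let $\gamma\in G$ be primitive with translation length $\ell$. If $\ell<\mu$, the points moved less than $\mu$ by a nontrivial power of $\gamma$ form a tube $\TT$ of some radius $r$ about the axis. It is disjoint from its translates by $G-\langle\gamma\rangle$, and nontrivial elements of $G$ move each point of $\partial\TT$ by at least $\mu$. For a universal constant $c_0$,
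\[
\ell e^{r}\le c_0\qquad\text{and}\qquad \ell e^{2r}\ge 1/c_0,
\]
and every point moved at most $3$ by $\gamma$ is within $r+c_0$ of the axis. If $\ell\ge\mu$, we put $r=0$. In both cases, some point of the axis is moved at least $\min\{\ell,\mu\}$ by every nontrivial element of $G$.
\end{enumerate}

For $B\subset\HH^3$, let $\mult(B)$ be the number of $h\in G$ with $hB\cap B\ne\emptyset$. Suppose all nontrivial elements move $y$ by at least $\epsilon\le1$. Comparing volumes and enlarging $c_0$, we get
\begin{equation}\label{eq:packing}
\mult(B(y,t))\le c_0\,\epsilon^{-3}e^{4t}.
\end{equation}

Finally, we use two theorems. Kirszbraun's theorem says that a $1$-Lipschitz map from a subset of $\HH^2$ to $\HH^3$ has a $1$-Lipschitz extension to $\HH^2$ \cite{LS}. The Density Theorem \cite{NS,O} implies that convex cocompact representations are dense in $\AH(M_f)$, since $G$ contains no $\Z^2$.

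\section{Setup and plan of the paper}

\subsection{Setup}
In Sections \ref{sec:core}--\ref{sec:proof} we fix the following data:
\begin{itemize}
\item an atoroidal $f$ with $\chi(f),\xi(f)\le D$, where $D\ge2$;
\item an essential subsurface $Y$ with $d_Y(\Lambda^+,\Lambda^-)\ge4$, so that both projections are nonempty;
\item a structure $s\in\AH(M_f)$ without parabolics, through which $G$ acts on $\HH^3$.
\end{itemize}
We write $a\preceq b$ if $a\le D^cb$ for a universal constant $c$. The constants implicit in $O(\log D)$ are also universal.

If $q\in\partial\wt S$ is the attracting fixed point of an element of $\Gamma$, let $q^*\in\partial\HH^3$ be the attracting fixed point of that element in $\HH^3$. The map $q\mapsto q^*$ is injective by discreteness. It is $G$-equivariant, where $G$ acts on $\partial\wt S$ by lifts of powers of $f$. If $l$ is a geodesic joining two such points, $l^*$ denotes the corresponding geodesic of $\HH^3$. Simple curves of $S$ are primitive in $G$, because $G/\Gamma$ is torsion-free.

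\subsection{Overview}
Theorem~\ref{thmA} will follow quickly from the next proposition.

\begin{proposition}\label{prop:main}
The number of components of $\partial Y$ is $\preceq1$, and each component $\gamma$ satisfies
\[
d_Y(\Lambda^+,\Lambda^-)\preceq\max\{1,1/\ell_s(\gamma)\}.
\]
\end{proposition}

Here is the idea when $Y$ is not an annulus. We choose juncture curves $\alpha$ and $\beta$ that represent $\Lambda^-$ and $\Lambda^+$ in $Y$, and pleat $S$ along the arcs of each in turn. Both pleated surfaces contain a short arc of $Y$ leaving $\gamma$, which we call a \emph{bridge}. The two bridges are close in $\AC(Y)$ to $\Lambda^-$ and $\Lambda^+$ respectively. Interpolating between the surfaces joins them by a path of bridges, and there is room in $(M_f,s)$ for only $\preceq\max\{1,1/\ell_s(\gamma)\}$ of these. When $Y$ is an annulus, we run the same interpolation on each side of $\gamma$ and keep track of how far the bridge drifts along $\gamma$.

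\subsection{Plan of the paper}
Section~\ref{sec:core} places $Y$, $\alpha$ and $\beta$ in a subsurface of controlled area. Section~\ref{sec:pleat} constructs the pleated surfaces and proves the area estimate. Section~\ref{sec:bridges} counts bridges, and Section~\ref{sec:proof} compares them with the laminations and proves Theorem~\ref{thmA}. The examples are in Section~\ref{sec:examples}.

\section{Junctures, cores and subsurfaces}\label{sec:core}

We first bound the time that a curve can spend in the core. A lemma of this kind appears in \cite[Section 3]{FKeLL} for strongly irreducible maps.

\begin{lemma}\label{lem:escape}
Let $c$ be a curve. If $c$ lies in the closure of $S-(P_k\cup Q_k)$ for $n$ consecutive values of $k$, then $n\le6\chi(f)$.
\end{lemma}

\begin{proof}
After replacing $c$ by an iterate, the curves $c,f(c),\dots,f^{n-1}(c)$ lie in the closure $C'$ of $S-(P_0\cup Q_0)$. Form $W_k$ from $c\cup\dots\cup f^k(c)$ by replacing each connected component that is not a single curve with the open subsurface that it fills. Let $\kappa(W_k)$ be twice the complexity of the open part plus the number of isolated curves.

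Each open component has positive complexity. By extending a pants decomposition, we see that a proper inclusion between two such sets strictly increases $\kappa$. Both $W_k$ and $f(W_k)$ lie in $W_{k+1}$. So if $\kappa(W_{k+1})=\kappa(W_k)$, then $f(W_k)=W_k$, and $f$ permutes the frontier curves of $W_k$. This is impossible because $f$ is atoroidal. Hence $\kappa(W_{n-1})\ge n$. On the other hand, $C'$ contains at most $3\chi(f)$ disjoint simple closed geodesics, so $\kappa(W_{n-1})\le6\chi(f)$.
\end{proof}

The next lemma refines an argument of \cite[Section 5]{W}, which moves $Y$ into a core.

\begin{lemma}\label{lem:core}
There are integers $i<j$ with $j-i\le12\chi(f)+1$ such that
\[
R=S-(Q_i\cup P_j)
\]
contains $Y$, a component $\alpha$ of $\partial P_i$, and a component $\beta$ of $\partial Q_j$, where both $\alpha$ and $\beta$ cross $\partial Y$. In particular $\Area(R)\preceq1$.
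\end{lemma}

\begin{proof}
Choose components $\gamma_1$ and $\gamma_2$ of $\partial Y$ that cross $\Lambda^-$ and $\Lambda^+$ respectively. By \ref{E1} and \ref{E3}, there is a largest $i$ such that $\gamma_1$ meets the interior of $P_i$, and a largest $a\ge i$ such that $Y$ meets the interior of $P_a$. Similarly, let $j$ be smallest such that $\gamma_2$ meets the interior of $Q_j$, and let $b\le j$ be smallest such that $Y$ meets the interior of $Q_b$.

Since $Y$ meets both laminations, it lies in neither $P_a$ nor $Q_b$. Therefore $\partial P_a$ and $\partial Q_b$ have nonempty projections to $Y$. If $b\le a$, these multicurves do not cross, and then $d_Y(\Lambda^+,\Lambda^-)\le3$ by \ref{E3}. So $i\le a<b\le j$, and it follows that $Y\subset R$.

For $i<k<b$, the curve $\gamma_1$ misses the interiors of $P_k$ and $Q_k$. It is not a component of $\partial P_k$, because it crosses $\Lambda^-$. Hence it lies in the closure of $S-(P_k\cup Q_k)$, and Lemma~\ref{lem:escape} gives $b-i\le6\chi(f)+1$. In the same way $j-a\le6\chi(f)+1$. Adding these and using $a<b$ gives the bound on $j-i$. The area bound follows from \ref{E2}.

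Finally, $\gamma_1$ is not contained in $P_i$, so it crosses a component $\alpha$ of $\partial P_i$. The curves $\alpha$ and $\gamma_1$ both miss the interiors of $P_j$ and $Q_i$. Since they cross, $\alpha$ is not a boundary component of $P_j$ or $Q_i$, and so $\alpha\subset R$. The choice of $\beta$ is symmetric.
\end{proof}

We fix $i,j,R,\alpha,\beta$ as in the lemma and put
\[
A=\Area(R)+\tfrac{4\pi}3\xi(f),\qquad\text{so that } A\preceq1 .
\]

\section{Pleated planes}\label{sec:pleat}

\subsection{The construction}
The multicurve
\[
\Omega=\partial Y\cup\bigcup_{k\ge j}\partial P_k\cup\bigcup_{k\le i}\partial Q_k
\]
cuts $S$ into compact \emph{pieces}. Those cut from $R$ are the \emph{inner} pieces. Orient the curves bounding inner pieces once and for all, and let $m^+$ denote the forward endpoint of a lift $m$ of such a curve. An arc of an inner piece whose lift joins boundary lines $m$ and $n$ is \emph{spun} to the geodesic $[m^+,n^+]$. Spinning a maximal system of disjoint arcs divides the piece into ideal triangles.

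Divide $P_j-P_{j+1}$ and $Q_i-Q_{i-1}$ into spun ideal triangles in any fixed way. Carry these triangles to the rest of $P_j$ and $Q_i$ by powers of $f$. A \emph{triangulation} $T$ will mean this fixed choice together with a maximal arc system in each inner piece. The lifts of its spun arcs are its \emph{leaves}.

Map each ideal triangle of $\wt S$ to the ideal triangle of $\HH^3$ with the corresponding vertices. This is the standard construction of a pleated surface \cite[Section I.5.3]{CEG}. It gives each piece a hyperbolic metric with geodesic boundary, and it sends each boundary line $m$ isometrically onto $m^*$. Glue the lifted pieces using these isometries. The resulting metric is complete, because there are only finitely many isometry types of pieces.

We obtain a $\Gamma$-invariant hyperbolic metric $X_T$ on $\wt S$ and an equivariant $1$-Lipschitz map $g\colon X_T\to\HH^3$. A geodesic on which $g$ is an isometry is \emph{realized}. The leaves of $T$ and the lifts of $\Omega$ are all realized.

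Any two maximal arc systems of a piece are related by a sequence of flips \cite{H}. We interpolate across a flip as follows.

\begin{lemma}\label{lem:flip}
Suppose $T$ and $T'$ differ by a flip in an inner piece $V$. Then $X_T$ and $X_{T'}$ are joined by a path of complete $\Gamma$-invariant hyperbolic metrics $X_t$, with equivariant $1$-Lipschitz maps $g_t\colon X_t\to\HH^3$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the lifts of $\Omega$ and the leaves of $T\cap T'$ are realized, and $g_t$ is the pleated map on each triangle not involved in the flip;
\item the metric on $\wt V$, and the parametrizations of its boundary lines given by $g_t$, vary continuously with $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q_1,\dots,q_4$ be the vertices of a lift of the flipped quadrilateral, with $[q_1,q_3]$ a leaf of $T$. In the hyperboloid model, represent $q_k^*$ by a future null vector $z_k\in\R^{3,1}$. Put $\lambda_{kl}=\sqrt{-\langle z_k,z_l\rangle}$. Ptolemy's inequality says that
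\[
\lambda_{13}\lambda_{24}\le\sigma:=\lambda_{12}\lambda_{34}+\lambda_{23}\lambda_{14}.
\]
For $t\in[\lambda_{13},\sigma/\lambda_{24}]$, there is an ideal quadrilateral $F_t\subset\HH^2$, with vertices represented by null vectors $z'_k$, whose four sides have the same $\lambda$-lengths and whose diagonals have $\lambda$-lengths $t$ and $\sigma/t$ \cite{P}. Thus $-\langle z'_k,z'_l\rangle\ge-\langle z_k,z_l\rangle$ for all $k,l$, with equality for the sides.

Define a map $\partial F_t\to\HH^3$ by $az'_k+bz'_{k+1}\mapsto az_k+bz_{k+1}$. It is an isometry on each side. It is $1$-Lipschitz because $\cosh d(x,y)=-\langle x,y\rangle$, and it preserves the Busemann function at each vertex. Extend it over $F_t$ by Kirszbraun's theorem. At the two extreme values of $t$, take the extensions to be the pleated maps of $T$ and $T'$.

Replace each lift of the quadrilateral, equivariantly, by a copy of $F_t$. Glue adjacent cells so that their maps to $\HH^3$ agree. To understand the completion near a boundary line $m$, place $(m^+)^*$ at $\infty$ in the upper half-space, with $m^*$ lying over $0$. Since Busemann functions are preserved, the fan of cells at $m^+$ develops into the upper half-plane with the same height function on its vertical leaves. The stabilizer of $m$ acts on the fan by a dilation of ratio $e^{\ell_s(m)}$. Hence the widths of the cells are summable in one direction, and the completion adds a vertical geodesic that maps isometrically onto $m^*$.

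We may therefore glue to the other pieces as before, which gives (i). The widths in each fan and the shapes of all cells depend continuously on $t$, which gives (ii).
\end{proof}

We call all of the pairs $(X,g)$ constructed above, including the interpolating ones, \emph{planes}.

\subsection{Local area}
Let $\wt V$ be a lift of an inner piece. For a boundary line $m$ of $\wt V$, let $\Pi_m\subset X$ be the closed half-plane bounded by $m$ on the side away from $\wt V$. These half-planes are pairwise disjoint.

\begin{lemma}\label{lem:area}
Let $(X,g)$ be a plane, let $y\in\HH^3$ and let $t>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every Borel set $B\subset\HH^3$, we have $\Area(g^{-1}B)\le A\mult(B)$.
\item At most $A\mult(B(y,t+1))$ boundary lines $m$ of $\wt V$ have $g(\Pi_m)\cap B(y,t)\ne\emptyset$.
\item Let $\wt\alpha$ be a lift of $\alpha$, and let $H$ be the subgroup from \ref{E4} containing its stabilizer. The elements $h\in G$ for which $h\wt\alpha^*$ meets $B(y,t)$ lie in at most $A\mult(B(y,t+1))$ cosets $hH$. The same holds for $\beta$.
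\end{enumerate}
\end{lemma}

\begin{proof}
Up to measure zero, $X$ is tiled by triangles and quadrilaterals. Choose one lift of each cell in $R$, in $P_j-P_{j+1}$ and in $Q_i-Q_{i-1}$. These model cells have total area $A$. Every cell of $X$ has the form $h\Delta$ for a model $\Delta$ and some $h\in G$. Up to an isometry of the domain, the restriction of $g$ to $h\Delta$ is $h\circ g|_\Delta$. Therefore
\[
\Area(g^{-1}B)\le\sum_\Delta\int_\Delta\#\{h\in G:h\,g(x)\in B\}\,dx\le A\mult(B),
\]
which is (i).

Each half-plane counted in (ii) contains half of a unit disk that is mapped into $B(y,t+1)$. These half-disks are disjoint and have area greater than $1$, so (ii) follows from (i).

For (iii), pleat the closed surface $\Sigma$ of \ref{E4} so that its simple curve $\alpha$ is realized. This gives an $H$-equivariant $1$-Lipschitz map $g_\Sigma\colon\HH^2\to\HH^3$ whose image contains $\wt\alpha^*$. Let $F$ be a fundamental domain for $H$ in $\HH^2$, and put $B=B(y,t+1)$. Then
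\[
\sum_{hH}\Area\bigl((hg_\Sigma)^{-1}B\bigr)=\int_F\#\{h\in G:h\,g_\Sigma(x)\in B\}\,dx\le A\mult(B).
\]
Each coset counted in (iii) contributes at least the area of a unit disk to the left side.
\end{proof}

\subsection{Spinning a juncture}\label{sec:spin}
Let $T_\alpha$ be a triangulation containing the arcs into which $\partial Y$ cuts $\alpha$. Define $T_\beta$ similarly. Fix a lift $\wt\alpha$, and let $(m_k)_{k\in\Z}$ be the lifts of $\partial Y$ that it crosses, in order. The geodesics $e_k=[m_k^+,m_{k+1}^+]$ are leaves of $T_\alpha$. Call $e_k$ \emph{good} if every point of $e_k^*$ is within distance $4$ of
\[
\wt\alpha^*\cup\bigcup_{l\ne k}e_l^* .
\]

\begin{lemma}\label{lem:crown}
Some two consecutive leaves $e_k$ are both good.
\end{lemma}

\begin{proof}
Normalize so that the generator of the stabilizer of $\wt\alpha$ acts on $\C$ by $z\mapsto\omega z$ with $|\omega|>1$, and takes $m_k$ to $m_{k+n}$ with $n>0$. Put
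\[
p_k=(m_k^+)^*\in\C-\{0\},\qquad t_k=\sum_{l<k}|p_{l+1}-p_l| .
\]
The series converges, and $t_{k+n}=|\omega|t_k$. Let $c\colon[0,\infty)\to\C$ be the unit-speed polygonal path with $c(0)=0$ and $c(t_k)=p_k$.

The map $(t,y)\mapsto(c(t),y)$, from the first quadrant of the upper half-plane to the upper half-space, is $1$-Lipschitz. It sends the vertical axis to $\wt\alpha^*$ and the semicircle over $[t_k,t_{k+1}]$ to $e_k^*$. These geodesics bound a convex region of $\HH^2$. Its quotient by the dilation of ratio $|\omega|$ consists of $n$ ideal triangles and has area $n\pi$.

If $e_k$ is not good, its semicircle contains a point at distance more than $4$ from all the other sides of the region. Choose such points equivariantly. The half-disks of radius $2$ about them lie in the region and are pairwise disjoint. Each has area $\pi(\cosh2-1)>2\pi$. So fewer than half of the leaves in a period fail to be good, and the lemma follows.
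\end{proof}

\section{Counting bridges}\label{sec:bridges}

Throughout this section, $\wt V$ is a lift of an inner piece $V$, and $\wt\gamma$ is one of its boundary lines. Let $\gamma$ be the generator of the stabilizer of $\wt\gamma$ that translates toward $\gamma^+=\wt\gamma^+$. Write $\ell=\ell_s(\gamma)$ and $w=w(\wt\gamma)$, and let $r$ be as in \ref{H3}. In every plane we identify $\wt\gamma$ with $\wt\gamma^*$ by means of $g$.

Use upper half-space coordinates in which $\wt\gamma^*$ runs from $0$ to $\infty$. The nearest-point projection to $\wt\gamma^*$ is then $u(x)=\log|x|$, and $u(\gamma x)=u(x)+\ell$. For a fixed point $q\neq\gamma^\pm$ in $\partial\wt S$, we abbreviate $u(q^*)$ to $u(q)$.

\subsection{Base points}
Put $L=\log(4A)+c_0+5=O(\log D)$. Then $\sinh L>A$, and a hyperbolic disk of radius $L$ has area greater than $A$. Call $\gamma$ \emph{thin} if $r\ge5L$, and \emph{thick} otherwise. In the thick case, \ref{H3} gives $1/\ell\preceq1$, and hence $w=O(\log D)$.

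Choose $x_0\in\wt\gamma^*$ that is moved at least $\min\{\ell,\mu\}$ by every nontrivial element of $G$. Define a $\gamma$-invariant set $\Net\subset\HH^3$ and two numbers $\nu,\eta$ as follows.
\begin{itemize}
\item If $\gamma$ is thick, then $\Net=\langle\gamma\rangle x_0$ and $\nu=\eta=1$.
\item If $\gamma$ is thin, then $\Net$ is a maximal $\gamma$-invariant $\mu$-separated subset of $\partial\TT$, and $\nu=\ell e^{2r}$, $\eta=e^{-r}/\ell$.
\end{itemize}
The $(r+1)$-neighborhood of the axis has volume $\pi\ell\sinh^2(r+1)$ modulo $\gamma$. So $\Net$ consists of $\preceq\nu$ orbits of $\langle\gamma\rangle$. From \ref{H3} and \eqref{eq:packing} we also get
\begin{gather}
1\preceq\nu,\qquad1\preceq\eta,\qquad\nu\eta\preceq\max\{1,1/\ell\},\label{eq:nueta}\\
\mult\bigl(B(y,O(\log D))\bigr)\preceq1\quad\text{for all }y\in\Net,\label{eq:multnet}\\
\mult(B(x_0,7))\preceq\max\{1,1/\ell\}.\label{eq:multaxis}
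\end{gather}
For \eqref{eq:multaxis} in the thin case, note that the ball lies in $\TT$, so only powers of $\gamma$ contribute.

\begin{lemma}\label{lem:avoid}
Suppose $\gamma$ is thin and $(X,g)$ is a plane. If $d(z,\wt\gamma)\ge w$ in $X$, then $d(g(z),\wt\gamma^*)\ge r-2L$.
\end{lemma}

\begin{proof}
Let $z'$ be the point at distance $L$ beyond $z$ on the perpendicular from $\wt\gamma$. For $k\ne0$,
\[
\sinh\tfrac12d(z',\gamma^kz')\ge\sinh(\ell/2)\cosh(w+L)\ge e^L .
\]
So the disk $U=B(z',L)$ is disjoint from its translates by powers of $\gamma$. Let $F$ be a strict Borel fundamental domain for $\langle\gamma\rangle$ in $\TT$, so that $\mult(F)=1$. If $g(U)\subset\TT$, then Lemma~\ref{lem:area}(i) gives
\[
\Area(U)=\sum_k\Area(\gamma^kU\cap g^{-1}F)\le A,
\]
contrary to the choice of $L$. Thus some point within $2L$ of $z$ is mapped outside $\TT$.
\end{proof}

\subsection{Bridges}
The following arcs are a weighted version of the arcs dual to the cut locus in Bowditch--Epstein \cite{BE}. Fix a plane $(X,g)$. For each boundary line $m$ of $\wt V$, put
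\[
\delta_m(x)=d(x,m)-w(m).
\]
Suppose that at a point $\zeta\in\wt V$ the minimum of these functions is attained by two distinct lines $m$ and $n$. The two perpendiculars from $\zeta$ to $m$ and $n$ are the \emph{legs} of a \emph{bridge} with \emph{apex} $\zeta$. Since collars are disjoint, $\delta_m(\zeta)\ge0$.

Let $J\subset\wt\gamma$ be the closed segment of length $\min\{\ell,1\}$ centered at $x_0$. A bridge from $\wt\gamma$ to another line $m$ is \emph{short} if it starts in $J$ and $\delta_m(\zeta)\le L$. Its \emph{exit point} is the point $z$ where its first leg leaves the collar of $\wt\gamma$. The part of a short bridge between the two collars has length at most $2L$.

\begin{lemma}\label{lem:bridge}
Let $(X,g)$ be a plane.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Bridges project to embedded essential arcs of $V$, and any two of these arcs have intersection number at most $1$.
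\item There is a short bridge.
\item If $z$ is the exit point of a short bridge and $y\in\Net$ is closest to $g(z)$, then $d(g(z),y)=O(\log D)$. If $\gamma$ is thin, then $d(g(z),y)\le3L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\ne\zeta$ be a point on the leg from $\zeta$ to $m$, and let $n\ne m$ be a boundary line. Then
\[
\delta_m(x)=\delta_m(\zeta)-d(x,\zeta)\le\delta_n(\zeta)-d(x,\zeta)\le\delta_n(x).
\]
Equality would put the perpendiculars from $\zeta$ to $m$ and to $n$ on the same ray. That is impossible, as a ray leaves the convex set $\wt V$ only once. So $m$ is the unique minimizer at $x$. It follows that two bridges with different apexes are disjoint, and that two distinct bridges with the same apex share at most a leg. Since $\pi_1(V)$ acts freely, (i) follows.

For (ii), consider the perpendiculars of length $w+L$ that enter $\wt V$ from $J$. Suppose that $\wt\gamma$ is the unique minimizer all along each of them. Then they stay in $\wt V$, and the region they sweep out embeds in $V$ up to a set of measure zero. Its area is
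\[
|J|\sinh(w+L)\ge|J|\cosh w\,\sinh L\ge\sinh L>A,
\]
where we used $\ell\cosh w=\ell\coth(\ell/2)\ge2$. This is a contradiction. So on one of the perpendiculars there is a first point with a second minimizer, and that point is the apex of a short bridge.

For (iii) in the thick case, $d(g(z),x_0)\le w+1=O(\log D)$. In the thin case, $\gamma$ moves $g(z)$ by at most $3$, by \ref{H2}. By \ref{H3} and Lemma~\ref{lem:avoid}, the distance from $g(z)$ to the axis lies in $[r-2L,\,r+c_0]$. So $g(z)$ is within $2L$ of $\partial\TT$, and within $3L$ of $\Net$.
\end{proof}

We call a point $y$ as in (iii) an \emph{anchor} of the bridge. A \emph{state} is a pair $(y,m)$ such that, in some plane, there is a short bridge ending on $m$ with anchor $y$.

\begin{lemma}\label{lem:states}
There are finitely many states, and modulo $\langle\gamma\rangle$ their number is $\preceq\nu$.
\end{lemma}

\begin{proof}
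Let $(y,m)$ be a state. The point where the bridge enters the collar of $m$ is mapped to within $O(\log D)$ of $y$. There are two possibilities.
\begin{itemize}
\item If $m$ covers a curve of length at most $1$, then by \ref{H2} the generator of its stabilizer moves $y$ by $O(\log D)$. By \eqref{eq:multnet}, the number of such lines is $\preceq1$.
\item Otherwise $w(m)<2$, so $m^*$ passes within $O(\log D)$ of $y$. By \eqref{eq:multnet} and Lemma~\ref{lem:area}(ii), applied in any one plane, the number of such lines is $\preceq1$.
\end{itemize}
Both conditions on $(y,m)$ are $\gamma$-invariant and do not depend on the plane. Since $\Net$ has $\preceq\nu$ orbits, the bound follows. All anchors lie in a bounded subset of $\HH^3$, which gives finiteness.
\end{proof}

\subsection{Drift along the axis}
To treat annuli, we compare the position $u$ along $\wt\gamma^*$ with the topological position $v$ from \eqref{eq:twist}. Define the \emph{phase} of a fixed point $q\ne\gamma^\pm$, and of a state $(y,m)$, by
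\[
\theta(q)=\frac{u(q)}\ell-v(q),\qquad\theta(y,m)=\frac{u(y)}\ell-v(m^+).
\]
Both are invariant under $\gamma$.

\begin{lemma}\label{lem:phase}
Suppose that a plane $(X,g)$ realizes a leaf $[\gamma^+,q]\subset\wt V$ and has a short bridge with state $(y,m)$. Then $|\theta(q)-\theta(y,m)|\preceq\eta$.
\end{lemma}

\begin{proof}
Let $v_X$ be the nearest-point projection to $\wt\gamma$ in $X$, divided by $\ell$. Let $z$ be the exit point of the bridge. The leaf leaves the collar of $\wt\gamma$ at a point $z_1$, and we let $a=[z_1,q)$ be the remaining ray. After translating the leaf by a power of $\gamma$, we have $|v_X(z_1)-v_X(z)|\le1$. Then $d(z,z_1)\le\ell+2$ by \ref{H2}.

The ray $a$, the second leg of the bridge, and the line $m$ all miss the collar of $\wt\gamma$. So $v_X$ varies by at most $1$ on each of them. It is constant on the first leg. Hence $|v_X(q)-v_X(m^+)|\le4$. This says that $m^+$ lies between $\gamma^{-4}q$ and $\gamma^4q$, so $|v(q)-v(m^+)|\le4$. It remains to prove that
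\begin{equation}\label{eq:phase}
|u(q)-u(y)|\preceq\ell\eta .
\end{equation}

Suppose $\gamma$ is thin. The ball $B(y,4L)$ contains $g(z_1)$. This ball and the geodesic ray $g(a)$ are convex. Both lie at distance at least $r-4L\geq 1$ from the axis, the ray by Lemma~\ref{lem:avoid}. By \ref{H1}, the variation of $u$ on each is $\preceq e^{-r}=\ell\eta$. This gives \eqref{eq:phase}.

Suppose $\gamma$ is thick. Then $|u(y)-u(g(z_1))|\le O(\log D)+\ell+2\preceq\ell$. Let $E$ be the length of the interval $u(g(a))$. Outside the $1$-neighborhood of the axis, $g(a)$ consists of at most two convex pieces. By \ref{H1}, each projects to an interval of length less than $2$. So for at least $(E-4)/\ell-1$ integers $k$, there is a point $a_k\in a$ with $d(g(a_k),\gamma^kx_0)\le1$.

The unit disks about the points $\gamma^{-k}a_k$ are mapped into $B(x_0,2)$. Also $v_X(\gamma^{-k}a_k)=v_X(a_k)-k$, and $v_X$ varies by at most $1$ on $a$. So two of these disks are disjoint whenever their indices differ by at least $1+2/\ell$. Since $1/\ell\preceq1$, Lemma~\ref{lem:area}(i) and \eqref{eq:multnet} show that the number of integers $k$ is $\preceq1$. Thus $E\preceq\ell$, and \eqref{eq:phase} follows.
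\end{proof}

\begin{proposition}\label{prop:count}
Let $T$ and $T'$ be triangulations.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\tau$ and $\tau'$ are short bridges of $X_T$ and $X_{T'}$, then their distance in the arc graph of $V$ is $\preceq\max\{1,1/\ell\}$.
\item If $[\gamma^+,q]$ and $[\gamma^+,q']$ are leaves of $T$ and $T'$ in $\wt V$, then
\[
|\theta(q)-\theta(q')|\preceq\max\{1,1/\ell\}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Both statements involve only the arcs in $V$. So we may assume that $T$ and $T'$ agree on the other pieces, and join them by flips in $V$. Choose a short bridge for each triangulation along the way, starting with $\tau$ and ending with $\tau'$.

Consider one flip, with its path of planes $X_t$. For a boundary line $m$, let $I_m$ be the set of $t$ for which $X_t$ has a short bridge ending on $m$. Develop $\wt V$ into $\HH^2$ with $\wt\gamma$ and $J$ held fixed. The apex of a short bridge then lies in a fixed compact set, and it is defined by non-strict inequalities between functions that are continuous in $t$. So $I_m$ is closed. By Lemmas \ref{lem:bridge}(ii) and \ref{lem:states}, finitely many sets $I_m$ cover the parameter interval.

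By connectedness, the two chosen bridges are joined by a chain of lines $m$ in which consecutive sets $I_m$ intersect. Consecutive lines define arcs with intersection number at most $1$, by Lemma~\ref{lem:bridge}(i). Complete each line of the chain to a state arising in some $X_t$. All the planes $X_t$ realize a common leaf of $\wt V$ that ends at $\gamma^+$, because the four sides of the flipped quadrilateral are retained. By Lemma~\ref{lem:phase}, the phases of these states differ by $\preceq\eta$.

Concatenating over all the flips gives a sequence of states from that of $\tau$ to that of $\tau'$. Consecutive states have arcs at distance at most $3$, and phases that differ by $\preceq\eta$. The arc and the phase of a state depend only on its class modulo $\langle\gamma\rangle$. We may therefore delete the part of the sequence between two occurrences of the same class. By Lemma~\ref{lem:states}, this leaves a sequence of length $\preceq\nu$.

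The arc thus moves a distance $\preceq\nu$, and the phase changes by $\preceq\nu\eta$. Now \eqref{eq:nueta} gives (i). Together with Lemma~\ref{lem:phase} at the two ends of the sequence, it gives (ii).
\end{proof}

\section{Comparison with the laminations and proof of Theorem~\ref{thmA}}\label{sec:proof}

We keep the notation of Section~\ref{sec:bridges}, now with $\gamma$ a component of $\partial Y$. In the next two propositions, $(X,g)$ is the plane of $T_\alpha$.

\subsection{Non-annular subsurfaces}
In this case $Y$ is an inner piece, and we take $V=Y$.

\begin{proposition}\label{prop:nonannular}
If $\tau$ is a short bridge of $X_{T_\alpha}$, then $d_Y(\tau,\Lambda^-)\preceq1$.
\end{proposition}

\begin{proof}
Of any two consecutive leaves $e_k$ from Section~\ref{sec:spin}, at least one lies in a lift of $Y$. So by Lemma~\ref{lem:crown}, we may choose the lift $\wt\alpha$ so that a good leaf $e=[m^+,n^+]$ lies in $\wt Y$. Every other leaf $e_k$ lies in $\Pi_m$ or $\Pi_n$ and is realized. Therefore
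\begin{equation}\label{eq:good}
\text{every point of $g(e)$ is within $4$ of }\ \wt\alpha^*\cup g(\Pi_m)\cup g(\Pi_n).
\end{equation}
Let $H$ be the subgroup from \ref{E4} containing the stabilizer of $\wt\alpha$, and let $y$ be an anchor of $\tau$.

To count intersections, give the interior of $Y$ an auxiliary complete hyperbolic metric of finite area. In this \emph{cusped picture}, the boundary lines of $\wt Y$ become parabolic fixed points, and $e$ and $\tau$ become lifts of simple geodesics running between cusps. Let $h_1\tau,\dots,h_N\tau$, with $h_k\in\pi_1(Y)$, be the translates of $\tau$ that cross $e$ in the cusped picture, listed in order along $e$. Then $N$ is the intersection number of the two arcs. The arc $e$ belongs to $\pi_Y(\alpha)$ and so is disjoint from $\pi_Y(\Lambda^-)$. By \eqref{eq:surgery}, we are done if $N\preceq1$.

The two end lines of $h_k\tau$ are different from $m$ and $n$, and $e$ separates them. So $h_k\tau$ also meets $e$ in $X$, at some point $x_k$. By \ref{H2}, $x_k$ lies outside the collars of those end lines. Hence
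\begin{equation}\label{eq:xk}
d\bigl(h_k^{-1}g(x_k),y\bigr)=O(\log D).
\end{equation}

\emph{Step 1: few of the points $g(x_k)$ are near $g(\Pi_m)\cup g(\Pi_n)$.}
We claim that the lines $h_k^{-1}m$ are pairwise distinct. Otherwise, two of the $h_k\tau$ differ by a parabolic element fixing $m$. Put $m$ at $\infty$ in the cusped picture. These two translates are then semicircles of equal radius that both cross the vertical line $e$. So they cross each other, contradicting the simplicity of $\tau$. The lines $h_k^{-1}n$ are distinct for the same reason.

If $g(x_k)$ is within $4$ of $g(\Pi_m)$, then by \eqref{eq:xk} the set $g(\Pi_{h_k^{-1}m})$ comes within $O(\log D)$ of $y$. The same applies to $n$. By Lemma~\ref{lem:area}(ii) and \eqref{eq:multnet}, there is $N_1\preceq1$ such that at most $N_1$ of the points $g(x_k)$ are within $4$ of $g(\Pi_m)\cup g(\Pi_n)$. Call their indices \emph{exceptional}.

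\emph{Step 2: the other points produce an element of $H$.}
If $k$ is not exceptional, then by \eqref{eq:good} and \eqref{eq:xk} the geodesic $h_k^{-1}\wt\alpha^*$ comes within $O(\log D)$ of $y$. By Lemma~\ref{lem:area}(iii), the corresponding cosets $h_k^{-1}H$ take at most $N_2\preceq1$ values.

We may assume that $N\ge(N_1+1)(2N_2+1)$. Then there are $2N_2+1$ consecutive indices, none of them exceptional. Among them are indices $k<l$ such that $h_k^{-1}H=h_l^{-1}H$, and such that $e$ crosses $h_k\tau$ and $h_l\tau$ in the same direction relative to a co-orientation of $\tau$. Put
\[
c=h_lh_k^{-1}\in H\cap\pi_1(Y).
\]
In the cusped picture, $c$ takes $h_k\tau$ to $h_l\tau$. It maps the half-plane that $e$ enters at $h_k\tau$ properly into itself.

The element $c$ is not parabolic. If it were, its fixed point would be a common endpoint of $h_k\tau$ and $h_l\tau$. With that point at $\infty$, the semicircle $e$ would cross two vertical lines that differ by $c$. Then $e$ would cross $ce$, contradicting its simplicity.

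So $c$ is hyperbolic, and its axis crosses $h_k\tau$ and $h_l\tau$. Any translate of $\tau$ that the axis crosses between these two separates them, and so also crosses $e$. Hence the closed geodesic of $c$ is non-peripheral in $Y$ and meets $\tau$ at most $l-k\le2N_2$ times.

\emph{Step 3: conclusion.}
Let $b$ be an arc of $\pi_Y(\Lambda^-)$. By \ref{E4}, the closed geodesic of $c$ is disjoint from $b$. Take a thin regular neighborhood of this closed geodesic. If all of its boundary curves were trivial or peripheral in $Y$, then its complement would consist of disks and peripheral annuli. These cannot contain the essential arc $b$. So some boundary curve $c'$ is essential in $Y$. It is disjoint from $b$, and $i(c',\tau)\le4N_2$. By \eqref{eq:surgery}, $d_Y(\tau,\Lambda^-)\le4N_2+4\preceq1$.
\end{proof}

\subsection{Annular subsurfaces}
Now let $Y$ be the annulus with core $\gamma$. There is a lift of an inner piece on each side of $\wt\gamma$. The functions $u$, $v$ and $\theta$ are defined on both sides.

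\begin{proposition}\label{prop:annular}
There are a lift $\wt\alpha$ crossing $\wt\gamma$, and leaves $[\gamma^+,q_L]$ and $[\gamma^+,q_R]$ of $T_\alpha$ to the left and right of $\wt\gamma$, such that
\[
\bigl|\tw(\wt\alpha)+\theta(q_L)-\theta(q_R)\bigr|\preceq\max\{1,1/\ell\}.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:crown}, we may choose $\wt\alpha$ and the indexing so that $m_0=\wt\gamma$ and both $e_{-1}$ and $e_0$ are good. Let $q_L$ and $q_R$ be the points $m_{\pm1}^+$, labeled according to their sides. The endpoints of $\wt\alpha$ lie in the intervals cut off by $m_{\pm1}$. Each of these intervals is disjoint from its translates by powers of $\gamma$, so $v$ varies by at most $1$ on it. Hence
\[
|\tw(\wt\alpha)-v(q_L)+v(q_R)|\le2 .
\]
By the definition of $\theta$, it suffices to show that $|u(q_L)-u(q_R)|/\ell\preceq\max\{1,1/\ell\}$.

By symmetry, assume $u(q_L)\le u(q_R)$. The two good leaves map to the vertical lines over $q_L^*$ and $q_R^*$. Let $k$ be an integer such that $t=u(\gamma^kx_0)$ lies in $[u(q_L),u(q_R)-6]$. The point $(q_L^*,e^t)$ is within distance $1$ of $\gamma^kx_0=(0,e^t)$. Its distance from the vertical line over $q_R^*$ is at least $\arcsinh(e^6-1)>4$.

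All the remaining leaves $e_l$ lie in $\Pi_{m_1}$ or $\Pi_{m_{-1}}$. Since the leaf $[\gamma^+,q_L]$ is good, the ball $B(x_0,6)$ meets one of the three sets
\[
g(\Pi_{\gamma^{-k}m_1}),\qquad g(\Pi_{\gamma^{-k}m_{-1}}),\qquad\gamma^{-k}\wt\alpha^* .
\]
As $k$ varies, the lines $\gamma^{-k}m_{\pm1}$ are distinct. The cosets $\gamma^{-k}H$ are also distinct, where $H$ is the subgroup from \ref{E4} for $\wt\alpha$. Indeed, $\gamma$ crosses $\Lambda^-$, so no nontrivial power of $\gamma$ lies in $H$.

By Lemma~\ref{lem:area}(ii), (iii) and \eqref{eq:multaxis}, the number of such integers $k$ is $\preceq\max\{1,1/\ell\}$. This number is at least $(u(q_R)-u(q_L)-6)/\ell-1$, which proves the claim.
\end{proof}

The proofs of Propositions \ref{prop:nonannular} and \ref{prop:annular} apply equally with $\beta$ and $\Lambda^+$ in place of $\alpha$ and $\Lambda^-$.

\subsection{Proofs of the main results}

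\begin{proof}[Proof of Proposition~\ref{prop:main}]
The number of boundary components of $Y$ is at most $|\chi(Y)|+2$. This is $\preceq1$ because $Y\subset R$.

Suppose that $Y$ is not an annulus. Let $\tau_\alpha$ and $\tau_\beta$ be short bridges of $X_{T_\alpha}$ and $X_{T_\beta}$ that start on $\wt\gamma$. By Propositions \ref{prop:nonannular} and \ref{prop:count}(i),
\[
d_Y(\Lambda^+,\Lambda^-)\le d_Y(\Lambda^+,\tau_\beta)+d_Y(\tau_\beta,\tau_\alpha)+d_Y(\tau_\alpha,\Lambda^-)\preceq\max\{1,1/\ell\}.
\]

Suppose that $Y$ is an annulus. Proposition~\ref{prop:annular} gives $\wt\alpha,q_L,q_R$ for $\alpha$, and likewise $\wt\beta,q_L',q_R'$ for $\beta$. Apply Proposition~\ref{prop:count}(ii) on each side of $\wt\gamma$. It shows that $|\theta(q_L)-\theta(q'_L)|$ and $|\theta(q_R)-\theta(q'_R)|$ are $\preceq\max\{1,1/\ell\}$. Hence the same bound holds for $|\tw(\wt\alpha)-\tw(\wt\beta)|$. Since $\alpha$ misses $\Lambda^-$ and $\beta$ misses $\Lambda^+$, the result follows from \eqref{eq:twist}.
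\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Choose a universal $c\ge2$ such that the two bounds in Proposition~\ref{prop:main} hold with the factor $D^c$. Put $p=2c$, and suppose that $d=d_Y(\Lambda^+,\Lambda^-)\ge D^p$.

First let $s$ have no parabolics. Since $d>D^c\ge4$, the proposition applies, and it forces $\ell_s(\gamma)\le D^c/d$ for each component $\gamma$ of $\partial Y$. There are at most $D^c$ components, so $\ell_s(\partial Y)\le D^p/d$.

Translation length is continuous on $\AH(M_f)$, and structures without parabolics are dense. So the inequality holds for every $s$.
\end{proof}

Corollary~\ref{corB} is the case $s=s^*$.

\section{Examples}\label{sec:examples}

We use the construction of \cite[Section 6]{FKLL} and \cite[Section 8]{W}. Let $f_0$ be end-periodic with a connected core $C$, and suppose that $f_0^{-1}(\partial_+C)$ and $f_0(\partial_-C)$ have nonempty projections to $C$. Let $\phi$ be a pseudo-Anosov mapping class of $C$, extended by the identity, and put $f_n=f_0\phi^n$. Then $C$ is a core for every $f_n$ and $\xi(f_n)=\xi(f_0)$, so the capacities are uniformly bounded.

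\begin{proposition}\label{prop:example}
Suppose that $f_n$ is strongly irreducible for all large $n$. Then there is a constant $k$ such that, for all large $n$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $n/k\le d_C(\Lambda_n^+,\Lambda_n^-)\le kn$;
\item $\ell_s(\partial C)\le k/n$ for every $s\in\AH(M_{f_n})$;
\item $\ell_{s^*}(\gamma)\ge1/(kn)$ for every component $\gamma$ of $\partial C$.
\end{enumerate}
\end{proposition}

\begin{proof}
By strong irreducibility, no curve misses both laminations \cite[Section 2]{W}. So $\partial_\pm C$ crosses $\Lambda_n^\pm$, and both laminations meet $C$. The lamination $\Lambda_n^-$ is disjoint from $f_n^{-1}(\partial_+C)=\phi^{-n}f_0^{-1}(\partial_+C)$. The lamination $\Lambda_n^+$ is disjoint from $f_n(\partial_-C)=f_0(\partial_-C)$. Since $\phi$ acts loxodromically on $\AC(C)$ \cite{MM1}, we get (i). Then (ii) follows from Theorem~\ref{thmA}.

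For (iii), let $Z_n$ be the double of $(\overline M_{f_n},s^*)$ along its totally geodesic boundary. The manifold $\overline M_{f_n}$ is obtained from $\overline M_{f_0}$ by cutting along $C$ and regluing by $\phi^n$. Fix a triangulation of $\overline M_{f_0}$ in which $C$ is a subcomplex. Also fix a triangulation of $C\times[0,1]$, with its vertical boundary collapsed, that interpolates between the triangulation of $C$ and its image under $\phi$. Inserting $n$ copies of this block triangulates $\overline M_{f_n}$ with $O(n)$ tetrahedra. Straightening simplices gives $\operatorname{vol}(Z_n)=O(n)$.

The juncture curve $\gamma$ is homotopic to a simple closed geodesic on the doubling surface, which is embedded, totally geodesic and separates the two halves of $Z_n$. So $\gamma$ is primitive in $\pi_1(Z_n)$, and its holonomy has no rotational part. Let $\ell$ be its length, which tends to $0$ by (ii). Its Margulis tube has radius $r$ with $\cosh r=\sinh(\mu/2)/\sinh(\ell/2)$. The volume $\pi\ell\sinh^2r$ of this tube is therefore at least a fixed multiple of $1/\ell$. Hence $1/\ell=O(n)$.
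\end{proof}

In particular, in any such family every component of the totally geodesic boundary contains a closed geodesic of length comparable to $1/n$, whatever its genus.

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $f_0$ generate the deck group of the infinite cyclic cover of a genus-two surface dual to a nonseparating curve. This cover is the ladder surface. Let $C$ be the union of three consecutive fundamental domains bounded by lifts of the curve, and let $\phi$ be pseudo-Anosov on $C$. The curves $f_0^{-1}(\partial_+C)$ and $f_0(\partial_-C)$ are disjoint and essential in $C$. By \cite[Proposition 6.3]{FKLL}, as applied in \cite[Section 8]{W}, the map $f_0\phi^n$ is strongly irreducible for all large $n$. Proposition~\ref{prop:example} now gives the theorem.
\end{proof}

\begin{thebibliography}{FKeLL}

\bibitem[BE]{BE} B.~H. Bowditch and D.~B.~A. Epstein, \emph{Natural triangulations associated to a surface}, Topology \textbf{27} (1988).

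\bibitem[BM]{BM} R.~Brooks and J.~P. Matelski, \emph{Collars in Kleinian groups}, Duke Math. J. \textbf{49} (1982).

\bibitem[B]{B} P.~Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.

\bibitem[CEG]{CEG} R.~D. Canary, D.~B.~A. Epstein and P.~Green, \emph{Notes on notes of Thurston}, in: Analytical and geometric aspects of hyperbolic space, London Math. Soc. Lecture Note Ser. 111, 1987.

\bibitem[CCF]{CCF} J.~Cantwell, L.~Conlon and S.~R. Fenley, \emph{Endperiodic automorphisms of surfaces and foliations}, Ergodic Theory Dynam. Systems \textbf{41} (2021).

\bibitem[FKeLL]{FKeLL} E.~Field, A.~Kent, C.~Leininger and M.~Loving, \emph{A lower bound on volumes of end-periodic mapping tori}, arXiv:2306.03279.

\bibitem[FKLL]{FKLL} E.~Field, H.~Kim, C.~Leininger and M.~Loving, \emph{End-periodic homeomorphisms and volumes of mapping tori}, J. Topol. \textbf{16} (2023).

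\bibitem[FS]{FS} D.~Futer and S.~Schleimer, \emph{Cusp geometry of fibered $3$-manifolds}, Amer. J. Math. \textbf{136} (2014).

\bibitem[H]{H} A.~Hatcher, \emph{On triangulations of surfaces}, Topology Appl. \textbf{40} (1991).

\bibitem[HT]{HT} J.~Huang and S.~J. Taylor, \emph{Pseudo-Anosov flows, hyperbolic geometry, and the curve graph}, arXiv:2602.11595.

\bibitem[LMT]{LMT} M.~P. Landry, Y.~N. Minsky and S.~J. Taylor, \emph{Endperiodic maps via pseudo-Anosov flows}, arXiv:2304.10620.

\bibitem[LS]{LS} U.~Lang and V.~Schroeder, \emph{Kirszbraun's theorem and metric spaces of bounded curvature}, Geom. Funct. Anal. \textbf{7} (1997).

\bibitem[MM1]{MM1} H.~A. Masur and Y.~N. Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. \textbf{138} (1999).

\bibitem[MM2]{MM2} H.~A. Masur and Y.~N. Minsky, \emph{Geometry of the complex of curves II: Hierarchical structure}, Geom. Funct. Anal. \textbf{10} (2000).

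\bibitem[M]{M} Y.~N. Minsky, \emph{Kleinian groups and the complex of curves}, Geom. Topol. \textbf{4} (2000).

\bibitem[NS]{NS} H.~Namazi and J.~Souto, \emph{Non-realizability and ending laminations: proof of the density conjecture}, Acta Math. \textbf{209} (2012).

\bibitem[O]{O} K.~Ohshika, \emph{Realising end invariants by limits of minimally parabolic, geometrically finite groups}, Geom. Topol. \textbf{15} (2011).

\bibitem[P]{P} R.~C. Penner, \emph{The decorated Teichm\"uller space of punctured surfaces}, Comm. Math. Phys. \textbf{113} (1987).

\bibitem[T]{T} W.~P. Thurston, \emph{Hyperbolic structures on $3$-manifolds, II: Surface groups and $3$-manifolds which fiber over the circle}, arXiv:math/9801045.

\bibitem[V]{V} G.~Viaggi, \emph{Effective length-projection bounds for hyperbolic $3$-manifolds diffeomorphic to $S\times\R$}, arXiv:2504.06097.

\bibitem[W]{W} B.~Whitfield, \emph{Short curves of end-periodic mapping tori}, arXiv:2408.07044.

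\end{thebibliography}

\end{document}
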